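\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BM}{\mathtt{BM}}
\newcommand{\tr}{{\mathrm{T}}}
\newcommand{\indep}{\perp\!\!\!\perp}

\begin{document}

\begin{center}
\Large\textbf{Balance-Selected Scores for Generalized Propensity Score Matching:\\ Existence and Efficiency without a Propensity Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we study the practice of adjusting a (generalized) propensity score model until the sample matched on it is balanced. We prove by a topological argument that this search can always succeed, whether or not the model is correct. Under overlap alone, some linear score in a bounded $k$-dimensional covariate vector gives nearest neighbor matches that balance all covariate means to order $(k+\log N)/N$. Matching on the true propensity score leaves an imbalance of order $N^{-1/2}$. We then show that balance alone justifies the estimator. Suppose the score is chosen from a growing model by any outcome-blind rule that achieves good balance. The true propensity score is then asymptotically a function of the chosen score, and the matching estimator is asymptotically normal with an explicit variance. It is semiparametrically efficient when the number of matches diverges. No model or smoothness is assumed for the propensity score. With a slowly growing limit on the reuse of matches, it suffices that the outcome regressions have more than $d/2$ derivatives in $d$ covariates, and this threshold cannot be lowered. For every number of matches, the variance is smallest when the score uses exactly the confounders and precision variables. An average of polynomially many matchings, found by a simple rematching rule, is also efficient.
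\end{abstract}

\section{Introduction}

Matching on the propensity score (PS) is among the most widely used ways of estimating an average treatment effect (ATE) from observational data. Rosenbaum and Rubin (1983) show that this one scalar balances all measured covariates. For more than two treatment levels, Imbens (2000) defines the generalized propensity score (GPS), and Yang et al.\ (2016) develop the GPS matching estimator. In applications the score is unknown, and there is seldom a reason to believe a particular model for it.

The usual response is to judge a model by the balance it produces. Rosenbaum and Rubin (1984) and Dehejia and Wahba (1999) refit the model until the covariates are balanced. Ho et al.\ (2007) call the underlying reasoning the \emph{propensity score tautology}: a score is taken to be adequate when matching on it balances the covariates. Diamond and Sekhon (2013) automate a related search over matching distances. Zhao and Yang (2021) choose among GPS models by a weighted sum of imbalances. Their theory requires the list of candidates to contain the optimal, correctly specified model. They also rely on evidence for other estimators when they take this model to be the one built from confounders and precision variables. King and Nielsen (2019) object that even the true score only imitates complete randomization, and so leaves imbalance that other methods remove.

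Large sample theory for score matching has largely started from a correct model. Abadie and Imbens (2016) treat a fixed number $M$ of matches, and He and Han (2023) let $M$ diverge. The resulting estimators are generally inefficient. Ulloa-P\'erez et al.\ (2024) come arbitrarily close to the efficiency bound by adding an estimated outcome-based covariate to a correct logistic model. Matching on the covariates themselves needs no such model, but its bias is negligible only in low dimension (Abadie and Imbens, 2006; Jin, 2026) or after regression correction (Lin et al., 2023).

Another line of work imposes balance directly, on weights (Imai and Ratkovic, 2014; Chan et al., 2016; Kallus, 2020) or on matches found by integer programming (Wang and Zubizarreta, 2019). Hirshberg et al.\ (2019) and Hirshberg and Wager (2021) show that minimax balancing weights, alone or with regression adjustment, can be efficient with little or no smoothness of the PS. These methods give up matching on a score. They do not say whether a score that balances exists, or what matching on it estimates.

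We answer both questions. A score that balances exists in every sample, for a topological reason (Theorems \ref{t:exist} and \ref{t:rate}). When the model grows, any score that balances recovers the GPS, which turns the tautology into a theorem (Theorem \ref{t:taut}). The estimator is then asymptotically normal, and efficient if $M\to\infty$ (Theorem \ref{t:clt}). Its variance is minimized by the covariate set that Zhao and Yang advocate (Theorem \ref{t:opt}). To our knowledge, these are the first existence and efficiency results for matching on a score chosen by balance.

Several ideas in the proofs have precedents. The use of a fixed point for a single score, and of averaging for a computable version, parallels calibration in forecasting (Blackwell, 1956; Foster and Hart, 2021). The multiscale bound on matching distances follows Dudley (1969). That balance and a bound on the norm force weights toward the inverse PS is an idea of Hirshberg and Wager (2021).

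Section \ref{s:back} gives the setup. Section \ref{s:sel} defines the balance measure and shows that it can be made small. Section \ref{s:theory} presents the asymptotic theory, and Section \ref{s:app} applies it to smooth outcome regressions. Section \ref{s:disc} discusses limitations. All proofs are in the Supplementary Material.

\section{Background}\label{s:back}

\subsection{Setup}

Let $W\in\{1,\dots,T\}$ be the treatment, $Y(w)$ the potential outcomes, $Y=Y(W)$ the observed outcome and $X$ the covariates, whose distribution is unrestricted. We observe $N$ independent copies $(X_i,W_i,Y_i)$. Write $D(w)=1\{W=w\}$, and let $p(w\mid x)=\Pp(W=w\mid X=x)$ be the GPS. Let $\mu(w,x)$ and $\sigma^2(w,x)$ be the mean and variance of $Y(w)$ given $X=x$. The targets are $\mu(w)=\E\{Y(w)\}$ and $\tau(w,w')=\mu(w')-\mu(w)$ for $w\ne w'$.

\begin{Assumption}[Overlap]\label{a:ov}
There is $\eta>0$ such that $p(w\mid x)\ge\eta$ for all $w$ and $x$.
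\end{Assumption}

\begin{Assumption}[Weak unconfoundedness]\label{a:wu}
$D(w)\indep Y(w)\mid X$ for all $w$.
\end{Assumption}

We assume nothing else about the GPS, which may be any measurable function.

\subsection{Matching on a score}

Each treatment level is handled separately, with its own score. Fix $w$. Call the units with $W_i=w$ \emph{donors} and the others \emph{recipients}, and let $\D$ be the set of donors. Fix an integer $M\ge1$ and a reuse limit $R\in(0,\infty]$. A \emph{matching} is an array $m=(m_{ij})$, indexed by recipients $i$ and donors $j$, such that
\[
0\le m_{ij}\le 1/M,\qquad \sum_j m_{ij}=1,\qquad K_j:=\sum_i m_{ij}\le R .
\]
Matchings exist when $|\D|\ge M$ and $R|\D|\ge N-|\D|$. Below, this holds with probability tending to one, and estimators may be defined arbitrarily when it fails.

\begin{definition}[Matching on a score]
For $s\in\mathbb R^N$, we say that $m$ is a matching on $s$ if it minimizes
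\[
Q(m,s)=N^{-1}\sum_{i,j}m_{ij}|s_i-s_j| .
\]
\end{definition}

For $R=\infty$, this is ordinary matching with replacement to the $M$ nearest donors, where ties may be split in any proportions. A finite $R$ gives optimal matching with limited reuse (cf.\ Rosenbaum, 1989), and $M=R=1$ gives optimal pair matching. Put $\gamma_i=1+K_i$ for donors and $\gamma_i=0$ for recipients, so that $\sum_i\gamma_i=N$. The matching estimators are
\[
\widehat\mu(w)=N^{-1}\sum_{i=1}^N\gamma_iY_i,\qquad \widehat\tau(w,w')=\widehat\mu(w')-\widehat\mu(w).
\]
With $M=1$, $R=\infty$ and $s_i=p(w\mid X_i)$, they are the estimators of Yang et al.\ (2016).

\section{Model Selection}\label{s:sel}

\subsection{Balance over a class of scores}

Following Zhao and Yang (2021), we impute a function $g$ of the covariates by matching and compare the result with its sample mean. The imbalance is
\[
\Delta_m(g)=N^{-1}\sum_{i=1}^N(\gamma_i-1)g(X_i)=N^{-1}\sum_{i,j}m_{ij}\{g(X_j)-g(X_i)\}.
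\]
A \emph{score class} $\F$ is a convex set of measurable functions of $x$, bounded by one and compact in the supremum norm, with $\F=-\F$. Its \emph{balance measure} is
\[
\BM(m)=\sup_{g\in\F}|\Delta_m(g)| .
\]
The main example is built from features $\psi=(\psi_1,\dots,\psi_k)^\tr$, scaled so that $\sum_l|\psi_l|\le1$:
\begin{equation}\label{e:box}
\F=\{\beta^\tr\psi:\beta\in[-1,1]^k\},\qquad \BM(m)=\sum_{l=1}^k|\Delta_m(\psi_l)| .
\end{equation}
This is a weighted absolute mean difference, with the weights absorbed into $\psi$. Matching on $\beta^\tr\psi$ is matching on the linear predictor of a logit model for $D(w)$.

We allow a small amount of noise in the score, as a form of random tie-breaking. Let $U_1,\dots,U_N$ be independent standard logistic variables, independent of the data, and let $h\ge0$. A \emph{candidate} is a pair $(f,m)$ in which $f\in\F$ and $m$ is a matching on
\[
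S_i=f(X_i)+hU_i .
\]
Write $Q(m,f)$ for the value of $Q$ at $s_i=f(X_i)$, and put $Q^*(f)=\min_mQ(m,f)$. Our starting point is that a score always balances itself.

\begin{lemma}\label{l:self}
Every candidate satisfies $|\Delta_m(f)|\le Q^*(f)+4h\max_i|U_i|$.
\end{lemma}

\subsection{Existence of a score that balances}

Lemma \ref{l:self} controls one function out of the whole class. We show that, for some score, this function is the worst balanced one.

\begin{theorem}[Existence]\label{t:exist}
Consider any data set, and any $M$ and $R$ for which a matching exists.

(i) For any $\mathbb R^k$-valued features $\psi$, there are a unit vector $\beta$ and a matching $m$ on $\beta^\tr\psi(X_i)$ such that
\[
\|\Delta_m(\psi)\|_2\le Q^*(\beta^\tr\psi).
\]

(ii) For any score class, any $h\ge0$ and any values of the $U_i$, there is a candidate $(f,m)$ such that
\[
\BM(m)\le Q^*(f)+4h\max_i|U_i| .
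\]
\end{theorem}

The right sides involve only matching distances on a line, which are small. Let $H(\epsilon)$ be the logarithm of the least number of members of $\F$ that form an $\epsilon$-net in the supremum norm. With $L$ ranging over integers, define
\[
r_N=\min_{0\le L\le\log_2N}\Big\{2^{-L}+\frac1N\sum_{\ell=1}^L2^{-\ell}H(2^{-\ell})\Big\}+\frac{M\log N}{N}.
\]

\begin{theorem}[Attainable balance]\label{t:rate}
Suppose that Assumption \ref{a:ov} holds, $M\le\eta N/2$ and $R\ge2(1+\log_2N)/\eta$. For an absolute constant $C$, and conditionally on any values of the covariates,
\[
\sup_{f\in\F}Q^*(f)\le Cr_N/\eta
\]
with probability at least $1-N^{-1}-e^{-\eta N/8}$.
\end{theorem}

If $\F$ lies in a linear space of dimension $k$, then $H(\epsilon)\le k\log(3/\epsilon)$ for $\epsilon\le 1$, so $r_N=O\{(k+M\log N)/N\}$. In particular, if $\|\psi\|_2\le1$, the score in Theorem \ref{t:exist}(i) balances the whole vector $\psi$ to this order. If instead $H(\epsilon)=O(\epsilon^{-a})$ with $a>1$, then $r_N=O(N^{-1/a}+M\log N/N)$, whatever the dimension.

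Theorem \ref{t:exist} permits ties to be split favorably. Balance does not depend on this freedom.

\begin{corollary}\label{c:tiefree}
Suppose that Assumption \ref{a:ov} holds and $\F$ lies in a linear space of dimension $k$. Take $R=\infty$, $h=1/N$ and $M<\eta N/2$. With probability tending to one, there is $f\in\F$ for which the $M$ nearest donors of every recipient are unique and the resulting matching has $\BM\le C_\eta kM\log N/N$.
\end{corollary}

\begin{remark}
(a) Matching on the true GPS leaves an imbalance of order $N^{-1/2}$ in each covariate that is not a function of the GPS (Zhao and Yang, 2021, Lemma 2). The residual imbalance criticized by King and Nielsen (2019) is therefore a consequence of how the score is chosen. Reduction to one dimension does not force it.

(b) A linear score that balances finitely many covariate means exists under every assignment mechanism with overlap. Finding one is thus no evidence that the linear model is correct.
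\end{remark}

\subsection{Selecting the score}

From now on $\F=\F_N$ may change with $N$, and $h=N^{-3/4}$.

\begin{definition}[Balance-selected matching]\label{d:sel}
A sequence of candidates $(\widehat f,\widehat m)$ is balance-selected if it is a measurable function of $(X_i,W_i,U_i)_{i\le N}$ and $\BM(\widehat m)=o_p(N^{-1/2})$.
\end{definition}

The candidates form a compact set, so $\BM$ has a minimizer among them, and we take a measurable version. By Theorems \ref{t:exist} and \ref{t:rate}, this minimizer is balance-selected when $r_N=o(N^{-1/2})$. The definition also covers any other outcome-blind search that reaches this level of balance, however many models it tries.

For the class (\ref{e:box}), the search can be replaced by the following \emph{rematching rule}, in which $n=\lceil kN\log N\rceil$.
\begin{description}
\item[Step 0.] Set $\beta_1=0$.
\item[Step 1.] For $t=1,\dots,n$, compute a matching $m_t$ on $\beta_t^\tr\psi(X_i)+hU_i$. Obtain $\beta_{t+1}$ by clipping each coordinate of $\beta_t+\frac12(k/n)^{1/2}\Delta_{m_t}(\psi)$ to $[-1,1]$.
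\item[Step 2.] Return $\overline m=n^{-1}\sum_tm_t$.
\end{description}
Each round solves one linear program, so the number of operations is polynomial in $N$ and $k$.

\section{Theoretical Properties}\label{s:theory}

We use three further assumptions. Here $\|\cdot\|$ is the $L_2$ norm under the law of $X$.

\begin{Assumption}[Growth]\label{a:gr}
$M=N^{o(1)}$ and $M(\log N)^2\le R\le\infty$. The class $\F_N$ lies in a linear space of dimension $k\ge1$, where $k\min(k,R)\le N^{1-c}$ for some $c>0$.
\end{Assumption}

Thus $k$ may be nearly $N^{1/2}$ under unrestricted replacement, and nearly $N$ when $R=M(\log N)^2$.

\begin{Assumption}[Richness]\label{a:rich}
For every bounded measurable $g$ and every $\epsilon>0$, there is $\lambda<\infty$ such that $\limsup_N\inf_{f\in\F_N}\|g-\lambda f\|\le\epsilon$.
\end{Assumption}

\begin{Assumption}[Outcome regressions]\label{a:out}
For each $w$, there is $\lambda<\infty$ such that $\inf_{f\in\F_N}\|\mu(w,\cdot)-\lambda f\|=o(N^{-1/2})$. Also, $\E[\{Y(w)-\mu(w,X)\}^4\mid X]$ is bounded.
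\end{Assumption}

Assumption \ref{a:rich} involves no rate. For a fixed $f$, let
\[
\pi_f=\Pp\{W=w\mid f(X)+hU\}
\]
be the treatment probability given the score. Expectations involving $\pi_{\widehat f}$ are taken over a new copy of $(X,U)$, with $\widehat f$ held fixed.

\begin{theorem}[The propensity score tautology]\label{t:taut}
Suppose that Assumptions \ref{a:ov} and \ref{a:gr} hold, and write $p=p(w\mid X)$.

(i) With probability tending to one, every candidate matches all but $O\{k(M+\log N)\}=o(N)$ recipients exactly to their $M$ nearest donors.

(ii) Uniformly over all candidates,
\[
\E\Big\{\frac{(p-\pi_f)^2}{p\,\pi_f^2}\Big\}=-\Delta_m(1/p)+o_p(1).
\]

(iii) If Assumption \ref{a:rich} also holds, any sequence of candidates with $\BM(\widehat m)=o_p(1)$ satisfies $\E(p-\pi_{\widehat f})^2=o_p(1)$.
\end{theorem}

Part (iii) says that the GPS is asymptotically a function of the selected score. This is the condition by which Rosenbaum and Rubin (1983) characterize balancing scores. The score itself need not converge, and the function need not be monotone.

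For $1\le M\le\infty$, define $\kappa_M(p)=1/p+(1/p-p)/(2M)$ and
\[
V_M=\V\{\mu(w',X)-\mu(w,X)\}+\sum_{v\in\{w,w'\}}\E\big[\sigma^2(v,X)\,\kappa_M\{p(v\mid X)\}\big].
\]
The value $V_\infty$ is the semiparametric efficiency bound (Hahn, 1998; Cattaneo, 2010).

\begin{theorem}[Asymptotic normality and efficiency]\label{t:clt}
Suppose that Assumptions \ref{a:ov}--\ref{a:out} hold and that the matchings at levels $w$ and $w'$ are balance-selected.

(i) If $M$ is fixed, then $N^{1/2}\{\widehat\tau(w,w')-\tau(w,w')\}\stackrel d\to\mathcal N(0,V_M)$.

(ii) If $M\to\infty$, the limit is $\mathcal N(0,V_\infty)$, and for $v\in\{w,w'\}$,
\begin{equation}\label{e:eif}
\widehat\mu(v)=\frac1N\sum_{i=1}^N\Big[\mu(v,X_i)+\frac{D_i(v)}{p(v\mid X_i)}\{Y_i-\mu(v,X_i)\}\Big]+o_p(N^{-1/2}).
\end{equation}
\end{theorem}

A consistent variance estimator is given in Section \ref{s:var}. It needs no correction for the search.

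\begin{remark}
Balance selection improves on maximum likelihood even when the model is correct. For a binary treatment, Ulloa-P\'erez et al.\ (2024, Theorem 1 and Corollary 1) find the smallest asymptotic variance of matching on a fitted logistic score, over all augmentations of a correct model. In our notation it equals
\[
V_M+\frac1{2M}\sum_v\E\Big[\Big\{\frac1{p(v\mid X)}-p(v\mid X)\Big\}\,\V\{\mu(v,X)\mid p(v\mid X)\}\Big].
\]
This exceeds $V_M$ unless the outcome regressions are functions of the PS.
\end{remark}

We next ask which covariates should enter the score. For a subvector $Z$ of $X$, define $V_M(Z)$ by the formula for $V_M$, using $\Pp(W=v\mid Z)$, $\E(Y\mid W=v,Z)$ and $\V(Y\mid W=v,Z)$. It is the limiting variance of balance-selected matching on $Z$ whenever our assumptions hold for $Z$.

\begin{theorem}[Optimal covariate set]\label{t:opt}
Suppose that Assumption \ref{a:ov} holds and $\E(Y^2)<\infty$. If subvectors $O$ and $Z$ satisfy $Y\indep Z\mid(W,O)$ and $W\indep O\mid Z$, then $V_M(O)\le V_M(Z)$ for every $1\le M\le\infty$.
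\end{theorem}

Consider the setting of Zhao and Yang (2021), with mutually independent groups of confounders, precision variables, instruments and noise variables. Both conditions hold when $O$ consists of the first two groups and $Z$ is any set containing the confounders. The proof adapts the two-step comparison of Rotnitzky and Smucler (2020) and Henckel et al.\ (2022); for $M=\infty$ the inequality is due to the former.

Finally, the rematching rule gives a computable estimator with the same efficiency.

\begin{theorem}[Rematching]\label{t:alg}
For the class (\ref{e:box}) and any data set that admits a matching,
\[
\BM(\overline m)\le\sup_{f\in\F}Q^*(f)+4h\max_i|U_i|+2(N\log N)^{-1/2}.
\]
If Assumptions \ref{a:ov}--\ref{a:out} hold, $r_N=o(N^{-1/2})$ and $M\to\infty$, the estimator based on $\overline m$ satisfies (\ref{e:eif}).
\end{theorem}

\section{An Application to Smooth Outcome Regressions}\label{s:app}

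Let $X\in[0,1]^d$. Suppose that each $\mu(w,\cdot)$ is H\"older smooth of order $\alpha$: it has bounded derivatives up to order $r=\lceil\alpha\rceil-1$, and those of order $r$ are H\"older continuous with exponent $\alpha-r$.

For $\ell=0,\dots,L$, partition $[0,1]^d$ into dyadic cubes $I$ of side $2^{-\ell}$, with lower corners $x_I$. Use the class (\ref{e:box}) with the features
\[
\psi_{\ell,I,a}(x)=c_0\,2^{-\ell\alpha}\,1\{x\in I\}\,\{2^\ell(x-x_I)\}^a,\qquad |a|\le r .
\]
Here $a$ is a multi-index, and $c_0=c_0(\alpha,d)$ makes the absolute values sum to at most one. Choose $L$ so that $2^{Ld}\asymp N^b$.

\begin{corollary}\label{c:holder}
Suppose that Assumptions \ref{a:ov} and \ref{a:wu} and the moment bound in Assumption \ref{a:out} hold. Let $M=N^{o(1)}$, and suppose that either

(a) $\alpha>d/2$, $R=M(\log N)^2$ and $d/(2\alpha)<b<1$; or

(b) $\alpha>d$, $R=\infty$ and $d/(2\alpha)<b<1/2$.

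\noindent Then Assumptions \ref{a:gr}--\ref{a:out} hold and $r_N=o(N^{-1/2})$. Hence the minimizer of $\BM$ is balance-selected, and Theorems \ref{t:taut}, \ref{t:clt} and \ref{t:alg} apply for every covariate distribution.
\end{corollary}

\begin{remark}
The bounds that give $N^{1/2}$-consistency of the minimizer depend on the data distribution only through $\eta$, the H\"older norm and the moment bound. No estimator has this uniformity when $\alpha<d/2$. Indeed, let the inverse PS be H\"older smooth of order $\alpha'$, with $\alpha+\alpha'<d/2$. Robins et al.\ (2009) show that the minimax rate for $\mu(w)$ is then no faster than $N^{-2(\alpha+\alpha')/\{2(\alpha+\alpha')+d\}}$, which is slower than $N^{-1/2}$. The threshold in (a) therefore cannot be lowered.
\end{remark}

\section{Discussion}\label{s:disc}

In this article, we have shown that the search for a score that balances can always succeed, and that success over a rich class of functions gives valid and efficient inference. The GPS never has to be modeled correctly. The substantive assumption moves to the outcome regressions, which must be well approximated by the functions that are balanced. Outcomes are not used to choose the score, so design and analysis remain separate.

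There are several limitations. We do not know whether a single balancing score can be found in polynomial time when $k$ grows; Theorem \ref{t:alg} averages many matchings. The limit theory uses a small amount of noise in the score, and for $d/2<\alpha\le d$ it uses a reuse limit. Theorem \ref{t:opt} concerns balance-selected scores and does not order estimators fitted by maximum likelihood. We have not studied finite sample performance numerically. Future work could address weak overlap, and could use smoothness of the GPS to relax Assumption \ref{a:out}.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}\small
\item Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.
\item Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.
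\item Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1--8.
\item Cattaneo, M. D. (2010). Efficient semiparametric estimation of multi-valued treatment effects under ignorability. \emph{J. Econometrics} 155, 138--154.
\item Chan, K. C. G., Yam, S. C. P. and Zhang, Z. (2016). Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. \emph{J. R. Stat. Soc. B} 78, 673--700.
\item Dehejia, R. H. and Wahba, S. (1999). Causal effects in nonexperimental studies. \emph{J. Amer. Statist. Assoc.} 94, 1053--1062.
\item Diamond, A. and Sekhon, J. S. (2013). Genetic matching for estimating causal effects. \emph{Rev. Econ. Stat.} 95, 932--945.
\item Dudley, R. M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 40--50.
\item Foster, D. P. and Hart, S. (2021). Forecast hedging and calibration. \emph{J. Polit. Econ.} 129, 3447--3490.
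\item Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.
\item He, Y. and Han, F. (2023). On propensity score matching with a diverging number of matches. arXiv:2310.14142.
\item Henckel, L., Perkovi\'c, E. and Maathuis, M. H. (2022). Graphical criteria for efficient total effect estimation via adjustment in causal linear models. \emph{J. R. Stat. Soc. B} 84, 579--599.
\item Hirshberg, D. A., Maleki, A. and Zubizarreta, J. R. (2019). Minimax linear estimation of the retargeted mean. arXiv:1901.10296.
\item Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49, 3206--3227.
\item Ho, D. E., Imai, K., King, G. and Stuart, E. A. (2007). Matching as nonparametric preprocessing for reducing model dependence in parametric causal inference. \emph{Polit. Anal.} 15, 199--236.
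\item Imai, K. and Ratkovic, M. (2014). Covariate balancing propensity score. \emph{J. R. Stat. Soc. B} 76, 243--263.
\item Imbens, G. W. (2000). The role of the propensity score in estimating dose-response functions. \emph{Biometrika} 87, 706--710.
\item Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
\item Kallus, N. (2020). Generalized optimal matching methods for causal inference. \emph{J. Mach. Learn. Res.} 21(62).
\item King, G. and Nielsen, R. (2019). Why propensity scores should not be used for matching. \emph{Polit. Anal.} 27, 435--454.
\item Lin, Z., Ding, P. and Han, F. (2023). Estimation based on nearest neighbor matching: from density ratio to average treatment effect. \emph{Econometrica} 91, 2187--2217.
\item Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 1305--1321.
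\item Rosenbaum, P. R. (1989). Optimal matching for observational studies. \emph{J. Amer. Statist. Assoc.} 84, 1024--1032.
\item Rosenbaum, P. R. and Rubin, D. B. (1983). The central role of the propensity score in observational studies for causal effects. \emph{Biometrika} 70, 41--55.
\item Rosenbaum, P. R. and Rubin, D. B. (1984). Reducing bias in observational studies using subclassification on the propensity score. \emph{J. Amer. Statist. Assoc.} 79, 516--524.
\item Rotnitzky, A. and Smucler, E. (2020). Efficient adjustment sets for population average causal treatment effect estimation in graphical models. \emph{J. Mach. Learn. Res.} 21(188).
\item Ulloa-P\'erez, E., Carone, M. and Luedtke, A. (2024). Propensity score augmentation in matching-based estimation of causal effects. arXiv:2409.19230.
\item Wang, Y. and Zubizarreta, J. R. (2019). Large sample properties of matching for balance. arXiv:1905.11386.
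\item Yang, S., Imbens, G. W., Cui, Z., Faries, D. E. and Kadziola, Z. (2016). Propensity score matching and subclassification in observational studies with multi-level treatments. \emph{Biometrics} 72, 1055--1065.
\item Zhao, H. and Yang, S. (2021). Outcome-adjusted balance measure for generalized propensity score model selection. arXiv:2107.12487.
\item Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{Proc. ICML}, 928--936.
\end{list}

\newpage
\setcounter{section}{0}\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{S.\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}\Large\textbf{Supplementary Material}\end{center}

Section \ref{s:aux} establishes properties that hold simultaneously for all candidates. Section \ref{s:proofs} proves the results of the article. Section \ref{s:var} treats variance estimation.

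\section{Notation and Auxiliary Results}\label{s:aux}

Fix $w$, and write $p=p(w\mid X)$, $p_i=p(w\mid X_i)$ and $D_i=D_i(w)$. Assumption \ref{a:ov} holds throughout this section, so $\eta\le p\le1-\eta$. Constants $C$ depend only on $\eta$ and may change from line to line. We repeatedly use Chernoff's inequality in the following form. Conditionally on the covariates and the noise, any fixed set $E$ of units satisfies
\begin{equation}\label{e:cher}
\Pp(E\text{ contains fewer than }\eta|E|/2\text{ donors})\le e^{-\eta|E|/8}.
\end{equation}

In Lemmas \ref{l:good}--\ref{l:stab} we assume only that $\F$ lies in a linear space of dimension $k\ge1$, that $h\ge1/N$ and $M<\eta N/2$, and that
\[
R\ge R_0:=M(\log N)^2 .
\]
Let $\delta=N^{-5}$, and let $\F^\circ\subset\F$ be a $\delta/4$-net in the supremum norm. By the volume bound, we may take $|\F^\circ|\le(1+8/\delta)^k\le N^{6k}$ for large $N$.

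For $f^\circ\in\F^\circ$, put $S_i^\circ=f^\circ(X_i)+hU_i$. Almost surely these scores produce no ties in value or in distance. Let $m^\circ$ be their ordinary $M$ nearest neighbor matching, with no reuse limit, and let $K_j^\circ$ be its loads. Call a donor \emph{crowded} if another donor has $S^\circ$ within $\delta$ of its own. Call a recipient \emph{borderline} if its $S^\circ$ is within $\delta$ of the midpoint of two donors' scores.

\begin{lemma}\label{l:good}
With probability tending to one, $|\D|\ge\eta N/2$ and the following hold.

(a) For every $f\in\F$, at most $2k$ units share their score $S_i$ with another unit.

(b) For every $f\in\F$, every $q\ge1$ and every union $J$ of at most $q$ intervals,
\[
\#\{i:S_i\in J\}\le C\big[\#\{j\in\D:S_j\in J\}+(k+q)\log N\big].
\]

(c) For every $f^\circ\in\F^\circ$, at most $21k$ donors are crowded and at most $7k$ recipients are borderline.
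\end{lemma}

\begin{proof}
The bound on $|\D|$ follows from (\ref{e:cher}).

(a) If more than $2k$ units are tied, there is a forest with $k+1$ edges $\{i,j\}$ on which $S_i=S_j$. Given the covariates, the differences $h(U_i-U_j)$ along these edges have a density in $\mathbb R^{k+1}$. The ties force them into a fixed subspace of dimension at most $k$, which has probability zero. There are finitely many forests.

(b) Condition on the covariates and the noise. On $\mathbb R^k$, any $n$ affine functions have at most $\sum_{l\le k}2^l\binom nl\le(2n+1)^k$ sign patterns in $\{-,0,+\}^n$. Applying this to the differences $S_i-S_j$ shows that the scores have at most $N^{2k}$ weak orderings. Each ordering gives at most $N^{2q}$ sets $\{i:S_i\in J\}$. By (\ref{e:cher}), such a set with more than $(8/\eta)(2k+3q)\log N$ units has a donor share below $\eta/2$ with probability at most $N^{-2k-3q}$. The total failure probability is at most $\sum_{q\ge1}N^{-q}\to0$.

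(c) Condition on covariates and treatments, and reveal the $U_i$ one at a time, donors first. Call a unit \emph{close} if its score is within $\delta$ of the midpoint of two previously revealed donors, which may coincide. Each score has density at most $1/(4h)$, so the conditional probability of being close is at most $N^2\delta/(2h)\le N^{-2}$. Hence at least $7k$ units are close with probability at most $N^{7k}N^{-14k}$. The union bound over $\F^\circ$ gives at most $N^{-k}$.

Borderline recipients are close. Donors that are not close are more than $\delta$ apart. So each crowded donor that is not close lies within $\delta$ of a close donor, and each close donor accounts for at most two of them.
\end{proof}

Call a donor \emph{saturated} if its load equals the reuse limit. We use the following \emph{exchange property}. If $m$ is a matching on $S$ and $m_{ij}>0$, then fewer than $M$ unsaturated donors are strictly closer to $i$ than $j$ is. Otherwise one of them, say $j'$, would have $m_{ij'}<1/M$, and moving a little weight from $j$ to $j'$ would lower $Q$.

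\begin{lemma}\label{l:count}
On the event of Lemma \ref{l:good}, let $f\in\F$ and let $m$ be a matching on its scores, with any reuse limit. If $A\subset\D$ contains all saturated donors, then the number of recipients that put positive weight on $A$ is at most
\[
C\{|A|(M+\log N)+k\log N\}.
\]
\end{lemma}

\begin{proof}
For $j\in A$, let $I_j^+$ be the set of $t>S_j$ such that $(S_j,t]$ contains fewer than $M$ donors outside $A$. This is an interval, and it contains fewer than $M$ donors outside $A$. Define $I_j^-$ in the same way on the left of $S_j$. By the exchange property, $m_{ij}>0$ implies $S_i\in I_j^+\cup I_j^-$ or $S_i=S_j$. The union of these $2|A|$ intervals contains at most $2M|A|$ donors. Apply Lemma \ref{l:good}(b) to this union, and Lemma \ref{l:good}(a) to the ties.
\end{proof}

\begin{lemma}\label{l:stab}
On the event of Lemma \ref{l:good} and for large $N$, every candidate $(f,m)$ has the following properties. Let $\B=\{j\in\D:K_j\ge R_0\}$, and let $f^\circ\in\F^\circ$ be within $\delta/4$ of $f$.

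(a) $\sum_{j\in\B}\gamma_j^2\le Ck\min(k,R)(\log N)^2$.

(b) All but $Ck(M+\log N)$ recipients have the same $M$ nearest donors under $S$ and $S^\circ$, and $m$ matches them exactly to these donors. In particular,
\[
\sum_j|K_j-K_j^\circ|\le Ck(M+\log N).
\]
\end{lemma}

\begin{proof}
(a) The set $\B$ contains all saturated donors. By Lemma \ref{l:count}, for large $N$,
\[
R_0|\B|\le\sum_{j\in\B}K_j\le\tfrac12R_0|\B|+Ck\log N .
\]
Hence $|\B|\le k$ and $\sum_{j\in\B}K_j\le Ck\log N$. Each load in $\B$ is therefore at most $\min(R,Ck\log N)$. Since $\gamma_j\le2K_j$ on $\B$, part (a) follows.

(b) Let $A$ consist of $\B$ and the crowded donors, so $|A|\le22k$. Call a recipient \emph{regular} if it is not borderline and $m^\circ$ gives it no match in $A$. Lemma \ref{l:count}, applied to $(f^\circ,m^\circ)$ with no reuse limit, shows that at most $Ck(M+\log N)$ recipients are not regular.

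Consider the $M$th and $(M+1)$th nearest donors of a regular recipient under $S^\circ$. If they lie on the same side of it, their distances differ by more than $\delta$, because the $M$th is not crowded. If they lie on opposite sides, the same holds because the recipient is not borderline. Passing from $S^\circ$ to $S$ changes each distance by at most $\delta/2$, so the same $M$ donors remain strictly nearest. None of them is saturated in $m$. By the exchange property, $m$ gives each of them weight $1/M$.
\end{proof}

The next lemma is a law of large numbers for the weights, uniform over all candidates. Write
\[
q_1(\pi)=1/\pi,\qquad q_2(\pi)=\kappa_M(\pi)/\pi,\qquad \widetilde\gamma_i=\min(\gamma_i,1+R_0).
\]

\begin{lemma}\label{l:ulln}
Let $h=N^{-3/4}$ and suppose that Assumption \ref{a:gr} holds. For any bounded measurable $\phi$ and $r\in\{1,2\}$, uniformly over all candidates,
\begin{equation}\label{e:ulln}
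N^{-1}\sum_i\phi(X_i)\gamma_i^r=\E\{\phi(X)\,p\,q_r(\pi_f)\}+o_p(1).
\end{equation}
Also uniformly, $\max_i\gamma_i^2=o_p(N)$ and $N^{-1}\sum_i\widetilde\gamma_i^4=O_p(1)$.
\end{lemma}

\begin{proof}
Assume $|\phi|\le1$. For $r\in\{1,2,4\}$, put $\Gamma(m)=N^{-1}\sum_i\phi(X_i)\widetilde\gamma_i^r$. Note that $R_0=N^{o(1)}$ and $k\le N^{1-c}$.

\textbf{Part 1: (Reduction to the net)} By Lemma \ref{l:stab}(a), $\sum_{j\in\B}\gamma_j^2=o(N)$. This gives the bound on $\max_i\gamma_i^2$, and lets us replace $\gamma$ by $\widetilde\gamma$ in (\ref{e:ulln}). By Lemma \ref{l:stab}(b),
\[
|\Gamma(m)-\Gamma(m^\circ)|\le C(1+R_0)^3k(M+\log N)/N\to0 .
\]
Let $\omega$ be the logistic density, so that $|(\log\omega)'|\le1$. With $X'$ a copy of $X$, the value of $\pi_f$ at $(x,u)$ is
\[
\frac{\E[p(w\mid X')\,\omega(u+\{f(x)-f(X')\}/h)]}{\E[\omega(u+\{f(x)-f(X')\}/h)]}.
\]
Hence $|\log(\pi_f/\pi_{f^\circ})|\le\delta/h\to0$. The functions $q_r$ are Lipschitz on $[\eta,1]$, uniformly in $M$. It thus suffices to study $\Gamma(m^\circ)$ for $f^\circ\in\F^\circ$.

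\textbf{Part 2: (Concentration)} Sort the donors' scores as $s_{(1)}\le s_{(2)}\le\cdots$, breaking ties by index. Set $s_{(l)}=-\infty$ for $l<1$ and $s_{(l)}=\infty$ for $l>|\D|$. For the donor of rank $l$, the quantity $MK^\circ$ almost surely equals the number of recipients in the open interval
\begin{equation}\label{e:catch}
\Big(\frac{s_{(l-M)}+s_{(l)}}2,\ \frac{s_{(l)}+s_{(l+M)}}2\Big).
\end{equation}
We use this to define $\Gamma(m^\circ)$ for all samples. A point lies in at most $M$ of these intervals, so inserting or deleting a recipient changes at most $M$ terms of $\Gamma(m^\circ)$. Inserting or deleting a donor changes at most $2M+1$ terms. Replacing one unit therefore changes $\Gamma(m^\circ)$ by at most $CM(1+R_0)^4/N=N^{-1+o(1)}$. By McDiarmid's bounded differences inequality, for every $\epsilon>0$,
\[
\Pp\Big\{\max_{f^\circ\in\F^\circ}|\Gamma(m^\circ)-\E\Gamma(m^\circ)|>\epsilon\Big\}\le2N^{6k}\exp\{-\epsilon^2N^{1-o(1)}\}\to0 .
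\]

\textbf{Part 3: (Expectation)} Fix $f^\circ$; all bounds below are uniform in it. Let $\rho_1$ and $\rho_0$ be the sub-densities of $S^\circ$ for donors and recipients, and let $\rho=\rho_0+\rho_1$. They are mixtures of shifted logistic densities of scale $h$, so their logarithms are $1/h$-Lipschitz. Also,
\[
\Pp\{\rho(S^\circ)<N^{-1/8}\}\le4N^{-1/8}+\Pp(|U|>1/h)=O(N^{-1/8}).
\]
Condition on unit 1, and suppose it is a donor with score $t$, where $\rho(t)\ge N^{-1/8}$. Put
\[
\pi=\rho_1(t)/\rho(t),\qquad \theta=(1-\pi)/\pi,\qquad a=N^{-31/32}/\rho(t).
\]
Then $a/h\le N^{-3/32}$. On the window $[t-a,t+a]$, both sub-densities are thus constant up to a factor $1+O(N^{-3/32})$. The window has probability $O(N^{-31/32})$.

By Le Cam's inequality, the other donors and recipients in the window are within total variation $O(N\cdot N^{-31/16})$ of independent Poisson processes with intensities $(N-1)\rho_1$ and $(N-1)\rho_0$. The total variation distance between Poisson processes is at most the $L_1$ distance between their intensities. Freezing the intensities at their values at $t$ therefore adds an error of $O(N^{1/32-3/32})$.

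Extend these homogeneous processes to the whole line. The number of donors in each half of the window is Poisson with mean at least $\eta N^{1/32}/2$. By Chebyshev's inequality, both numbers are at least $M$ except with probability $O(N^{-1/32})$. On that event, the interval (\ref{e:catch}) for unit 1 lies in the window and is determined by it. So $K_1^\circ$ is within total variation $O(N^{-1/32})$ of its counterpart $K^*$ for the homogeneous processes.

In the homogeneous model, the distances to the $M$th donors on the two sides are independent Gamma variables. Thus, with $G\sim\mathrm{Gamma}(2M,1)$, the variable $MK^*$ is Poisson with mean $\theta G/2$ given $G$. It follows that
\[
\E K^*=\theta,\qquad \V(K^*)=\frac{2\theta+\theta^2}{2M}=\frac{\pi^{-2}-1}{2M},\qquad \E(1+K^*)^4\le C .
\]
Hence $\E(1+K^*)^r=q_r(\pi)$ for $r\in\{1,2\}$, and truncation at $R_0$ changes these two moments by $O(R_0^{-2})$.

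The truncated variables are bounded by $N^{o(1)}$, so the exceptional probabilities above contribute $o(1)$. Averaging over unit 1 gives
\[
\E\Gamma(m^\circ)=\E\{\phi(X)\,p\,q_r(\pi_{f^\circ})\}+o(1)\quad(r=1,2),\qquad |\E\Gamma(m^\circ)|\le C\quad(r=4).
\]
Together with Parts 1 and 2, this proves the lemma.
\end{proof}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:self}]
Clearly $|\Delta_m(f)|\le Q(m,f)$. For every matching $m'$, we have $|Q(m',S)-Q(m',f)|\le2h\max_i|U_i|$. Since $m$ minimizes $Q(\cdot,S)$, it follows that $Q(m,f)\le Q^*(f)+4h\max_i|U_i|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
The matchings form a nonempty compact convex polytope, on which $\Delta_m$ and $Q$ are linear in $m$.

We first prove Part (i). For $k=1$, take $\beta=1$. Now let $k\ge2$ and $\epsilon>0$. For a unit vector $\beta$, let $m^\epsilon(\beta)$ be the unique minimizer of
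\[
Q(m,\beta^\tr\psi)+\epsilon\sum_{i,j}m_{ij}^2 .
\]
It is continuous in $\beta$. Reversing a score changes no distance, so $m^\epsilon(-\beta)=m^\epsilon(\beta)$. Put
\[
b(\beta)=\Delta_{m^\epsilon(\beta)}(\psi),\qquad t(\beta)=b(\beta)-\{\beta^\tr b(\beta)\}\beta .
\]
Then $t$ is continuous, $t(-\beta)=t(\beta)$, and $t(\beta)$ is orthogonal to $\beta$.

Suppose that $t$ never vanishes. Then $v=t/\|t\|_2$ maps the sphere to itself. It is homotopic to the identity through $\beta\cos\vartheta+v(\beta)\sin\vartheta$ for $0\le\vartheta\le\pi/2$, so it has degree one. But an even map of a sphere to itself has even degree: after approximation by a smooth even map, the preimages of a regular value come in antipodal pairs. This is a contradiction.

Hence $b(\beta_\epsilon)$ is a multiple of $\beta_\epsilon$ for some unit vector $\beta_\epsilon$, and
\[
\|b(\beta_\epsilon)\|_2=|\beta_\epsilon^\tr b(\beta_\epsilon)|\le Q\{m^\epsilon(\beta_\epsilon),\beta_\epsilon^\tr\psi\}.
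\]
Let $\epsilon\to0$ along a sequence on which $\beta_\epsilon\to\beta$ and $m^\epsilon(\beta_\epsilon)\to m$. Then $m$ minimizes $Q(\cdot,\beta^\tr\psi)$, and the inequality passes to the limit.

We now prove Part (ii). Identify each $f\in\F$ with its values at the sample points. This makes $\F$ a compact convex subset of $\mathbb R^N$. Consider the correspondence
\[
(f,m)\mapsto\operatorname*{argmax}_{g\in\F}\Delta_m(g)\times\operatorname*{argmin}_{m'}Q(m',f+hU).
\]
Each objective is jointly continuous, and is linear in the variable being optimized. The correspondence therefore has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(f,m)$. This pair is a candidate, and $\BM(m)=\Delta_m(f)$ because $\F=-\F$. Now apply Lemma \ref{l:self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Condition on the covariates. For $1\le\ell\le\log_2N$, take a $2^{-\ell}$-net of $\F$ of size $e^{H_\ell}$, where $H_\ell=H(2^{-\ell})$. Partition $[-1,1]$ into $2^{\ell+1}$ intervals of length $2^{-\ell}$. Each member $g$ of the net divides the units into \emph{cells}, according to the interval that contains $g(X_i)$. At level 0, the whole sample is one cell. Call a cell \emph{adequate} if it has at least $M$ donors and its donor share is at least $\eta/2$. By (\ref{e:cher}), the cell at level 0 is adequate except with probability $e^{-\eta N/8}$.

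At level $\ell$ there are at most $\exp(H_\ell+2^{\ell+1})$ ways to choose $g$ and a union of its cells. By (\ref{e:cher}), except with probability $N^{-2}$, every such union with donor share below $\eta/2$ has at most $(8/\eta)(H_\ell+2^{\ell+1}+2\log N)$ units. This applies to the union of all cells of $g$ whose donor share is below $\eta/2$. Any other inadequate cell has fewer than $2M/\eta$ units. So, for all $\ell$ and $g$ simultaneously and with the stated probability, the number of units in inadequate cells is at most
\[
n_\ell=(20/\eta)(H_\ell+M2^\ell+\log N).
\]

Now fix $f\in\F$ and $L\le\log_2N$. At each level $1\le\ell\le L$, use the cells of a net member within $2^{-\ell}$ of $f$. On any cell of level $\ell\ge0$, the function $f$ varies by at most $3\cdot2^{-\ell}$. For each recipient, find the largest $\ell\le L$ at which its cell is adequate, and spread its weight equally over the donors of that cell.

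Each weight is at most $1/M$. Each level adds at most $2/\eta$ to any load, so all loads are at most $2(L+1)/\eta\le R$. We have thus constructed a matching. A recipient assigned at a level $\ell<L$ lies in an inadequate cell at level $\ell+1$. Therefore
\[
Q^*(f)\le3\cdot2^{-L}+\frac3N\sum_{\ell=0}^{L-1}2^{-\ell}n_{\ell+1}
\le3\cdot2^{-L}+\frac{120}{\eta N}\Big(\sum_{\ell=1}^L2^{-\ell}H_\ell+ML+\log N\Big).
\]
Minimizing over $L$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tiefree}]
With probability tending to one, $\max_i|U_i|\le2\log N$. Theorems \ref{t:exist}(ii) and \ref{t:rate} then give a candidate with $\BM(m)\le C(k+M\log N)/N$. Pass to the nearby net point $f^\circ$, which has no ties. By Lemma \ref{l:stab}(b),
\[
|\BM(m^\circ)-\BM(m)|\le N^{-1}\sum_j|K_j-K_j^\circ|\le Ck(M+\log N)/N .\qedhere
\]
\end{proof}

The remaining proofs use two inequalities. First, $\E(p\mid S)=\pi_f$ and $\kappa_M$ is convex. Hence $\E\{p\,q_2(\pi_f)\}=\E\kappa_M(\pi_f)\le\E\kappa_M(p)$. By Lemma \ref{l:ulln} and convexity of the square,
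\begin{equation}\label{e:norm}
N^{-1}\sum_i\gamma_i^2\le\E\kappa_M(p)+o_p(1)=O_p(1),
\end{equation}
uniformly over the matchings of all candidates and over their convex combinations. Second, $\sum_i(\gamma_i-1)^2\le\sum_i\gamma_i^2$. So for any $g$, $\lambda\ge0$ and $f\in\F$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
|\Delta_m(g)|\le\lambda\,\BM(m)+\Big(N^{-1}\sum_i\gamma_i^2\Big)^{1/2}\Big[N^{-1}\sum_i\{g(X_i)-\lambda f(X_i)\}^2\Big]^{1/2}.
\end{equation}
We apply (\ref{e:cs}) with nonrandom $f$, so that Markov's inequality controls the last factor. For any candidate or convex combination of candidates, this gives two implications:
\begin{align}
\text{Assumption \ref{a:rich} and }\BM(m)=o_p(1)\ &\Longrightarrow\ \Delta_m(1/p)=o_p(1),\label{e:invp}\\
\text{Assumption \ref{a:out} and }\BM(m)=o_p(N^{-1/2})\ &\Longrightarrow\ \Delta_m\{\mu(w,\cdot)\}=o_p(N^{-1/2}).\label{e:bias}
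\end{align}

\begin{proof}[Proof of Theorem \ref{t:taut}]
Part (i) is Lemma \ref{l:stab}(b). For Part (ii), take $\phi=1/p$ and $r=1$ in Lemma \ref{l:ulln}. With the law of large numbers, this gives, uniformly,
\[
\Delta_m(1/p)=\E(1/\pi_f)-\E(1/p)+o_p(1).
\]
Since $\E(p/\pi_f^2)=\E(1/\pi_f)$, we also have
\[
\E\Big\{\frac{(p-\pi_f)^2}{p\,\pi_f^2}\Big\}=\E\Big(\frac p{\pi_f^2}-\frac2{\pi_f}+\frac1p\Big)=\E\Big(\frac1p\Big)-\E\Big(\frac1{\pi_f}\Big).
\]
This proves Part (ii). Part (iii) follows from Part (ii), from (\ref{e:invp}) and from $p\,\pi_f^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
By Assumption \ref{a:out}, each $\sigma^2(v,\cdot)$ is bounded. So is each $\mu(v,\cdot)$, as an $L_2$ limit of uniformly bounded functions. Let $\mathcal G$ be generated by all $(X_i,W_i,U_i)$, and put $e_i=Y_i-\mu(W_i,X_i)$. By Assumption \ref{a:wu}, given $\mathcal G$ the $e_i$ are independent, with mean zero, variance $\sigma^2(W_i,X_i)$ and bounded fourth moments. The weights $\gamma_i(v)$ at level $v$ are $\mathcal G$-measurable. By (\ref{e:bias}),
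\begin{equation}\label{e:dec}
\widehat\mu(v)=N^{-1}\sum_i\mu(v,X_i)+N^{-1}\sum_i\gamma_i(v)e_i+o_p(N^{-1/2}).
\end{equation}

We first prove Part (i). By (\ref{e:dec}), $N^{1/2}(\widehat\tau-\tau)=A_N+B_N+o_p(1)$, where
\[
A_N=N^{-1/2}\sum_i\{\mu(w',X_i)-\mu(w,X_i)-\tau\},\qquad B_N=N^{-1/2}\sum_i\{\gamma_i(w')-\gamma_i(w)\}e_i .
\]
Apply Lemma \ref{l:ulln} with $\phi=\sigma^2(v,\cdot)$ and $r=2$. Theorem \ref{t:taut}(iii) allows us to replace $\pi_{\widehat f}$ by $p(v\mid X)$, so
\begin{equation}\label{e:var}
N^{-1}\sum_i\gamma_i(v)^2\sigma^2(v,X_i)=\E\big[\sigma^2(v,X)\kappa_M\{p(v\mid X)\}\big]+o_p(1).
\end{equation}
The weights at the two levels have disjoint supports. Hence $\V(B_N\mid\mathcal G)$ converges in probability to the sum $V'$ of the two expectations in (\ref{e:var}). The conditional Lyapunov condition holds because
\begin{equation}\label{e:lyap}
N^{-2}\sum_i\gamma_i^4\le\Big(N^{-1}\max_i\gamma_i^2\Big)\Big(N^{-1}\sum_i\gamma_i^2\Big)=o_p(1).
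\end{equation}
Thus $\E(e^{\mathrm itB_N}\mid\mathcal G)\to e^{-t^2V'/2}$ in probability for every $t$. The term $A_N$ is $\mathcal G$-measurable and obeys the ordinary central limit theorem. By bounded convergence, $\E e^{\mathrm it(A_N+B_N)}\to e^{-t^2V_M/2}$.

We now prove Part (ii). Fix a level. By (\ref{e:invp}) and the law of large numbers, both $N^{-1}\sum_i\gamma_i/p_i$ and $N^{-1}\sum_iD_i/p_i^2$ converge in probability to $\E(1/p)$. Expanding the square and using (\ref{e:norm}) gives
\[
N^{-1}\sum_i(\gamma_i-D_i/p_i)^2\le\E\kappa_M(p)-\E(1/p)+o_p(1)=\frac{\E(1/p-p)}{2M}+o_p(1)=o_p(1).
\]
So $N^{-1/2}\sum_i(\gamma_i-D_i/p_i)e_i$ has conditional mean zero and conditional variance $o_p(1)$. With (\ref{e:dec}), this proves (\ref{e:eif}). The central limit theorem then gives the limit $\mathcal N(0,V_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Write $\mu_v(Z)$, $\sigma_v^2(Z)$ and $p_v(Z)$ for the three functions that define $V_M(Z)$. Let $\overline Z=(O,Z)$.

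\textbf{Part 1: (Removing instruments)} Since $Y\indep Z\mid(W,O)$, we have $\mu_v(\overline Z)=\mu_v(O)$ and $\sigma_v^2(\overline Z)=\sigma_v^2(O)$. Also $\E\{p_v(\overline Z)\mid O\}=p_v(O)$. Jensen's inequality for $\kappa_M$ gives $V_M(O)\le V_M(\overline Z)$.

\textbf{Part 2: (Adding precision variables)} Since $W\indep O\mid Z$, we have $p_v(\overline Z)=p_v(Z)$ and
\[
\mu_v(Z)=\E\{\mu_v(\overline Z)\mid Z\},\qquad \sigma_v^2(Z)=\E\{\sigma_v^2(\overline Z)\mid Z\}+\xi_v^2,
\]
where $\xi_v^2=\V\{\mu_v(\overline Z)\mid Z\}$ and $\xi_v\ge0$. By the law of total variance,
\[
V_M(Z)-V_M(\overline Z)=\E\Big[\sum_{v\in\{w,w'\}}\kappa_M\{p_v(Z)\}\xi_v^2-\V\{\mu_{w'}(\overline Z)-\mu_w(\overline Z)\mid Z\}\Big].
\]
The last conditional variance is at most $(\xi_w+\xi_{w'})^2$. Because $p_w+p_{w'}\le1$, the Cauchy--Schwarz inequality bounds this by $\xi_w^2/p_w+\xi_{w'}^2/p_{w'}$. As $\kappa_M(p)\ge1/p$, we obtain $V_M(\overline Z)\le V_M(Z)$.
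\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alg}]
We use the argument for online gradient ascent of Zinkevich (2003). Put $b_t=\Delta_{m_t}(\psi)$ and $a=\frac12(k/n)^{1/2}$. Then $\|b_t\|_2\le\|b_t\|_1\le2$. Clipping is the Euclidean projection onto $[-1,1]^k$. So for any $\beta$ in this cube,
\[
\|\beta_{t+1}-\beta\|_2^2\le\|\beta_t-\beta\|_2^2-2a\,b_t^\tr(\beta-\beta_t)+4a^2 .
\]
Summing over $t$ gives $\sum_tb_t^\tr(\beta-\beta_t)\le k/(2a)+2an=2(kn)^{1/2}$. Maximizing over $\beta$, we find
\[
\BM(\overline m)\le n^{-1}\sum_t\Delta_{m_t}(\beta_t^\tr\psi)+2(k/n)^{1/2}.
\]
Lemma \ref{l:self} bounds each term of the average, which proves the first claim.

Under the further conditions, Theorem \ref{t:rate} gives $\BM(\overline m)=o_p(N^{-1/2})$. The proof of Theorem \ref{t:clt}(ii) uses only (\ref{e:norm}), (\ref{e:invp}), (\ref{e:bias}) and the $\mathcal G$-measurability of the weights. All of these hold for $\overline m$.
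\end{proof}

\begin{proof}[Proof of Corollary \ref{c:holder}]
We have $k\asymp N^b$, so Assumption \ref{a:gr} holds in both cases.

The features of levels above $\ell$ contribute $O(2^{-\ell\alpha})$ to any member of $\F_N$. The others span a space of dimension $O(2^{\ell d})$. Hence $H(\epsilon)=O\{\epsilon^{-d/\alpha}\log(3/\epsilon)\}$, uniformly in $N$. As $d/\alpha<2$, this is $O(\epsilon^{-a})$ for some $a\in(1,2)$. Therefore $r_N=o(N^{-1/2})$.

Let $g$ be H\"older smooth of order $\alpha$. On each cube $I$ of level $\ell$, let $P_\ell g$ be the Taylor polynomial of $g$ of degree $r$ at $x_I$. Then $\|g-P_\ell g\|_\infty=O(2^{-\ell\alpha})$. On each such cube, $P_\ell g-P_{\ell-1}g$ is a polynomial bounded by $O(2^{-\ell\alpha})$, where $P_{-1}g=0$. All norms on polynomials of degree at most $r$ are equivalent, so its coefficients in the basis $\{2^\ell(x-x_I)\}^a$ are also $O(2^{-\ell\alpha})$. Summing over $\ell$ shows that $P_Lg\in\lambda\F_N$, with $\lambda$ independent of $N$. Moreover,
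\[
\|g-P_Lg\|_\infty=O(N^{-b\alpha/d})=o(N^{-1/2}).
\]
This gives Assumption \ref{a:out}. Polynomials are dense in $L_2$ for every probability distribution on $[0,1]^d$, so it also gives Assumption \ref{a:rich}.
\end{proof}

\section{Variance Estimation}\label{s:var}

Let $\widetilde\mu(v,\cdot)$ be any regression estimator that is bounded by a constant and satisfies $N^{-1}\sum_i\{\widetilde\mu(v,X_i)-\mu(v,X_i)\}^2=o_p(1)$. No rate of convergence is needed. Define
\[
\widehat V=\frac1N\sum_i\{\widetilde\mu(w',X_i)-\widetilde\mu(w,X_i)-\widehat\tau\}^2+\frac1N\sum_{v\in\{w,w'\}}\sum_i\gamma_i(v)^2\{Y_i-\widetilde\mu(v,X_i)\}^2 .
\]

\begin{lemma}
Under the conditions of Theorem \ref{t:clt}, $\widehat V$ converges in probability to the limiting variance.
\end{lemma}

\begin{proof}
The first term converges to $\V\{\mu(w',X)-\mu(w,X)\}$. For the second, fix $v$ and put $u_i=\widetilde\mu(v,X_i)-\mu(v,X_i)$, which is bounded. By Lemmas \ref{l:stab}(a) and \ref{l:ulln},
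\[
N^{-1}\sum_i\gamma_i^2u_i^2\le\max_iu_i^2\cdot N^{-1}\sum_{j\in\B}\gamma_j^2+\Big(N^{-1}\sum_i\widetilde\gamma_i^4\Big)^{1/2}\Big(N^{-1}\sum_iu_i^4\Big)^{1/2}=o_p(1).
\]
By (\ref{e:lyap}) and the conditional Chebyshev inequality,
\[
N^{-1}\sum_i\gamma_i^2\{e_i^2-\sigma^2(v,X_i)\}=o_p(1).
\]
The derivations of (\ref{e:var}) and (\ref{e:lyap}) apply for fixed and for diverging $M$. The result follows from (\ref{e:var}) and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
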